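\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frs}{\mathfrak s}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ba}{\mathbf a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On symplectic periods for $\GL(2n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

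\begin{abstract}
We classify the irreducible Casselman-Wallach representations of $\GL_{2n}(\C)$ which carry a non-zero $\Sp_{2n}(\C)$-invariant functional. No assumption is made on unitarity or on the infinitesimal character. The answer is read off from the Robinson-Schensted tableaux of the Langlands parameter: each tableau must be made of vertical dominoes and satisfy one numerical equality. The proof uses translation functors and the action of a graded Hecke algebra on tensor products with the standard representation.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible representation of a reductive group $G$ occurs among the smooth functions on a symmetric space $G/H$ precisely when it carries a non-zero $H$-invariant functional. For the pair $(\GL_{2n},\Sp_{2n})$ over a local field, such a functional is called a symplectic period, and the representation is called distinguished. The problem of determining the distinguished representations goes back to Heumos-Rallis \cite{HR90}. For unitary representations, it was solved by Offen-Sayag \cite{OS07,OS08} in the $p$-adic case, and by Gourevitch-Offen-Sahi-Sayag \cite{GOSS12} and Aizenbud-Offen-Sayag \cite{AOS12} in the archimedean case.

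Beyond the unitary dual, Mitra-Offen-Sayag \cite{MOS17} classified the distinguished ladder representations over $p$-adic fields, and studied necessary conditions for general ones. Prasad \cite{Pr19} discusses which Langlands parameters should occur for a symmetric space. In the archimedean case, Gourevitch-Sayag \cite{GS21} give a necessary condition on the annihilator variety. To our knowledge, no criterion covering all irreducible representations has been available over an archimedean field.

The main goal of this paper is to give such a criterion for $\GL_{2n}(\C)$. Two features of the answer may be pointed out:
\begin{itemize}
\item It is the conjunction of a holomorphic condition and an antiholomorphic condition, which do not interact.
\item For a regular infinitesimal character, it says that the Langlands parameter is a sum of parameters of characters of $\GL_2(\C)$. For a singular one this is not sufficient, even together with the condition on the annihilator variety (Example \ref{ex bad}).
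\end{itemize}

To state the criterion, we need some notation. The irreducible representations $J(A)$ of $\GL_{2n}(\C)$ are indexed by the multisets $A$ of $2n$ points $(\lambda,\mu)\in\C^2$ with $\lambda-\mu\in\Z$. Here $(\lambda,\mu)$ stands for the character $z^\lambda\bar z^\mu$ of $\C^\times$. For $\kappa\in\C/\Z$, let $A_\kappa$ consist of the points with coordinates in $\kappa$. List them by decreasing $\mu$, and by increasing $\lambda$ when $\mu$ is the same. Their first coordinates form a word $w_L(A_\kappa)$, and row insertion of this word gives a semistandard tableau $T_L(A_\kappa)$. Exchanging the two coordinates defines $T_R(A_\kappa)$.

Let $w=w_1\cdots w_m$ be a word with letters in $\kappa$, and let $d\in\{1,2\}$. A \emph{$d$-string} is a progression $\{b,b+d,\ldots,t\}$, with \emph{bottom} $b$ and \emph{top} $t$. There is a unique multiset $\frs_d(w)$ of $d$-strings with the following property (Section \ref{ss strings}): for $t-s\in d\Z_{\geq0}$, the number of its members containing both $s$ and $t$ is the largest number of disjoint subsequences $t,t-d,\ldots,s$ of $w$. For a multiset $\frs$ of $2$-strings, let $c(\frs)$ be the number of triples $(\Delta,\Delta',j)$ such that
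\[
\Delta,\Delta'\in\frs,\qquad \mathrm{bottom}(\Delta')-\mathrm{bottom}(\Delta)\in\{1,3,5,\ldots\},\qquad j\in\Delta',\qquad j<\mathrm{top}(\Delta).
\]
Let $\inv(w)$ be the number of pairs $p<q$ with $w_p=w_q+1$. We shall see that $\inv(w)\geq c(\frs_2(w))$. We call $w$ \emph{balanced} if
\[ \inv(w)=c(\frs_2(w)). \]

Let $Dw$ be the word obtained from $w$ by replacing each letter $j$ with the two letters $j+1,j$. The \emph{column word} of a tableau lists its columns from left to right, each from bottom to top.

\begin{definition}
A tableau is \emph{symplectic} if all its columns have even length, and its column word is $Dw$ for a balanced word $w$.
\end{definition}

\begin{theorem}[=Theorems \ref{thm nec} and \ref{thm suf}]\label{thm main}
The representation $J(A)$ of $\GL_{2n}(\C)$ has a non-zero symplectic period if and only if $T_L(A_\kappa)$ and $T_R(A_\kappa)$ are symplectic for all $\kappa\in\C/\Z$.
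\end{theorem}

The starting point of the proof is that the standard representation $V$ is self-dual for the symplectic group. This lets us trade one translation functor for another when computing periods (Lemma \ref{lem basic}), and so move dominoes in the tableaux. We use these moves to reduce the `if' direction to a regular infinitesimal character. The `only if' direction needs a further input. For $I=s+\Z_{\geq0}$, let $\Lambda^k_IX$ be the summand of $X\otimes\wedge^kV^*$ in which only coordinates in $I+1$ of the infinitesimal character are lowered. This is a truncated archimedean Bernstein-Zelevinsky derivative, in the sense of Chan-Wong \cite{CW23}.

\begin{theorem}[=Theorem \ref{thm derivative}]
Let $X$ be irreducible and distinguished, and let $k$ be maximal with $\Lambda_I^kX\neq0$. Then $k$ is even and $\Lambda^k_IX$ is distinguished.
\end{theorem}

This is proved with the graded Hecke algebra action of Arakawa-Suzuki \cite{AS98}, in the form used for complex groups in \cite{CW23}. Translation functors have been applied to periods before, for instance to symmetry breaking by Kobayashi-Speh \cite{KS25}. We do not treat $\GL_{2n}(\mathbb R)$ or the $p$-adic groups.

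\section{Preliminaries}

\subsection{Complex groups and periods}

Let $N=2n$, $G=\GL_N(\C)$ and $H=\Sp_N(\C)$, with Lie algebras $\frg$ and $\frh$. We write $\omega$ for the symplectic form on $V=\C^N$ or on $V^*$. The complexified Lie algebra of $G$ is $\frg\oplus\frg$. The left copy acts on $V$ in the standard way, and the right copy acts by zero. Complex conjugation preserves $H$ and exchanges the two copies, so each statement about the left copy has a right version.

By a module we mean a Harish-Chandra module of $G$ of finite length. Set
\[ \cP(X)=\mathrm{Hom}_{\frh\oplus\frh}(X,\C). \]
Since $H$ is a connected symmetric subgroup, $\cP(X)$ is also the space of continuous $H$-invariant functionals on the Casselman-Wallach globalization of $X$ \cite{BD88,BrD92}. We call $X$ \emph{distinguished} if $\cP(X)\neq0$. If a quotient of $X$ is distinguished, then so is $X$. If $X$ is distinguished, then so is one of its composition factors.

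Normalized induction of the characters in $A$, arranged by decreasing $\mathrm{Re}(\lambda+\mu)$, gives the standard module of $A$. It has $J(A)$ as its unique irreducible quotient, with multiplicity one. For the opposite arrangement, $J(A)$ is the unique irreducible submodule \cite{Du75}. Two points are \emph{comparable} if they differ by $\pm(p,q)$ with $p,q\in\Z_{>0}$. A principal series of $\GL_2(\C)$ is reducible only if its two points are comparable.

The left infinitesimal character of $J(A)$ is the multiset of first coordinates. We write $l_j$ for the multiplicity of $j$ in it. We call $A$ \emph{regular} if its first coordinates are distinct and its second coordinates are distinct.

\subsection{Words and tableaux}\label{ss words}

In a word, regard each letter $a+1$ as an opening bracket and each letter $a$ as a closing bracket. Let $\varepsilon_a$ and $\varphi_a$ be the numbers of unmatched letters $a+1$ and $a$ respectively. The crystal operator $\te_a$ changes the leftmost unmatched $a+1$ to $a$, and $\tf_a$ changes the rightmost unmatched $a$ to $a+1$. These operators act on tableaux through column words, and on parameters $A$ through $w_L(A_{a+\Z})$.

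The map $A_\kappa\mapsto(T_L,T_R)$ is a bijection onto the pairs of semistandard tableaux of the same shape. Under it, $\te_a$ and $\tf_a$ act on $T_L$ and fix $T_R$; see \cite[Appendix A]{Fu97} and \cite{vL06}. When working in a single coset $\kappa$, we identify it with $\Z$ by a translation.

\subsection{Translation functors and graded Hecke algebras}

Let $\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}$, acting through the left copy of $\frg$. Consider the operators
\[
x=-\Omega-\tfrac{N+1}2\quad\text{on }X\otimes V^*,\qquad\qquad x'=\Omega+\tfrac{N-1}2\quad\text{on }X\otimes V.
\]
Let $e_aX$ and $f_aX$ be their generalized $a$-eigenspaces. The functor $e_a$ changes one coordinate of the left infinitesimal character from $a+1$ to $a$, and $f_a$ does the reverse. For $I=s+\Z_{\geq0}$, put $E_I=\bigoplus_{a\in I}e_a$ and $F_I=\bigoplus_{a\in I}f_a$.

The graded Hecke algebra $\mathbb H_m=\C[S_m]\otimes\C[x_1,\ldots,x_m]$ acts on $X\otimes(V^*)^{\otimes m}$ by module endomorphisms \cite{AS98,CW23}. Here $S_m$ permutes the factors $V^*$, and
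\begin{equation}\label{eq xp}
x_p=-\Omega_{0p}-\sum_{1\leq q<p}(q\ p)-\tfrac{N+1}{2},
\end{equation}
where the index $0$ refers to $X$. Modulo terms of lower degree, conjugation by $S_m$ permutes the $x_p$. A polynomial symmetric in $x_1,\ldots,x_k$ commutes with $S_k$. In particular, $\mathbb H_m$ preserves $E_I^mX$. We let $\ba_k\in\C[S_k]$ be the antisymmetrizing idempotent, and define
\[ \Lambda_I^kX=\ba_kE_I^kX. \]

We shall use the following known facts.
\begin{itemize}
\item[(F1)] The functors $e_a$ and $f_a$ are exact, and are biadjoint through the pairing of $V$ with $V^*$. We have $e_af_b\cong f_be_a$ for $a\neq b$. For each coset, these functors define an integrable action of $\mathfrak{gl}_\infty$ on the Grothendieck group, with weights $(l_j)$.
\item[(F2)] If $k=\varepsilon_a(A)$, then $e_a^{k+1}J(A)=0$ and $e_a^kJ(A)\cong J(\te_a^kA)^{\oplus k!}$. The same holds with $\varphi_a,f_a,\tf_a$.
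\item[(F3)] Let $X_0$ be irreducible with $E_IX_0=0$. Then $E_I^mF_I^mX_0$ is generated over $\mathbb H_m$ by the image of the adjunction map $X_0\to E_I^mF_I^mX_0$.
\item[(F4)] Let $A$ be regular with $l_a=l_{a+1}=1$. If $J(A')$ is a composition factor of $f_ae_aJ(A)$ and $A'\neq A$, then $A'$ is obtained from $A$ by an odd permutation of the first coordinates.
\end{itemize}
For category $\mathcal O$, (F1) and (F2) are in \cite[Sections 5 and 7.4]{CR08} and \cite[Chapter 4]{BK08}. Fact (F3) is part of the description of the $2$-representation generated by a highest weight object \cite[Section 4]{Ro12}. Fact (F4) is the wall-crossing formula from the Kazhdan-Lusztig conjecture \cite{KL79,BB81,So90}, since the leading coefficients $\mu(y,w)$ vanish for even length differences. The facts pass to $G$ through the Bernstein-Gelfand functor \cite{BG80}. That functor is exact, commutes with $e_a$, $f_a$ and $\mathbb H_m$, and takes the simple module whose $\rho$-shifted highest weight is the concatenation of the $w_L(A_\kappa)$ to $J(A)$.

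\section{Strings and balanced words}

This section contains the combinatorics. No representation theory is used in it.

\subsection{Strings and crystal operators}\label{ss strings}

For a word $w=w_1\cdots w_m$, let $M$ be the graded vector space with a basis $v_1,\ldots,v_m$, where $v_p$ has degree $w_p$. Let $\frb_i=\frb_i(w)$ be the space of endomorphisms of degree $i$ which send each $v_p$ into the span of the $v_q$ with $q\geq p$.

The graded Jordan blocks of a generic $y\in\frb_{-d}$ form a multiset of $d$-strings. This is $\frs_d(w)$. Indeed, by Lindstr\"om's lemma, each minor of $y^{(t-s)/d}\colon M_t\to M_s$ is a signed sum of distinct monomials, indexed by systems of disjoint subsequences $t,t-d,\ldots,s$. These ranks determine the Jordan type.

\begin{lemma}\label{lem delete}
Match the letters $a+d$ (opening) with the letters $a$ (closing) in $w$.
\begin{enumerate}
\item The number of unmatched letters $a+d$ is the number of $d$-strings with bottom $a+d$. The number of unmatched letters $a$ is the number of $d$-strings with top $a$.
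\item Deleting the rightmost unmatched $a$ from $w$ removes the top of a shortest $d$-string with top $a$. Deleting the leftmost unmatched $a+d$ removes the bottom of a shortest $d$-string with bottom $a+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the bracket matching has the largest possible size. The two statements in (2) are exchanged by reversing $w$ and negating its letters, so we prove the first.

Let $p$ be the position to be deleted. Write $M_a=L\oplus\C v_p\oplus R$, according to positions to the left or right of $p$. For generic $y\in\frb_{-d}$, put $U=yM_{a+d}$. Each $a$ to the right of $p$ is matched to the right of $p$, and each $a+d$ to the left of $p$ is matched to the left of $p$. Hence $R\subset U$ and $v_p\notin U$.

For $\ell\in M_a^*$ vanishing on $\C v_p\oplus R$, the automorphism $g_\ell(v)=v+\ell(v)v_p$ of $M$ normalizes $\frb_{-d}$. We can choose $\ell$ so that $g_\ell U\subset L\oplus R$. Thus we may take $y$ to be generic in the linear subspace
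\[ \frb'=\{y\in\frb_{-d}: yM_{a+d}\subset L\oplus R\}. \]
The span of the $v_q$ with $q\neq p$ is then $y$-stable, and the restriction of $y$ is generic for the shortened word. Its Jordan type is obtained by removing the top $a$ from a string of length $j$, where $j$ is least such that $K_j=M_a\cap\ker y^j$ is not contained in $L\oplus R$.

Suppose that $K_j\subset L\oplus R$ for generic $y\in\frb'$. If $\ell$ vanishes on $U+\C v_p$ and is small, then $g_\ell yg_\ell^{-1}$ is again generic in $\frb'$. So $g_\ell K_j\subset L\oplus R$, that is, $\ell(K_j)=0$. This gives $K_j\subset U$. Therefore the least $j$ above is also the least $j$ with $K_j\not\subset U$, which is the length of a shortest string with top $a$.
\end{proof}

The letter changed by $\tf_a$ becomes the leftmost unmatched $a+1$. Applying Lemma \ref{lem delete} to $w$ and to $\tf_aw$, we obtain:

\begin{corollary}\label{cor crystal}
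The number of $1$-strings with bottom $a+1$ is $\varepsilon_a$, and the number with top $a$ is $\varphi_a$. On $1$-strings, the crystal operators act as follows.
\begin{itemize}
\item $\tf_a$ removes the top of a shortest string with top $a$, and adds $a+1$ as the new bottom of a (possibly empty) string.
\item $\te_a$ removes the bottom of a shortest string with bottom $a+1$, and adds $a$ as the new top of a (possibly empty) string.
\end{itemize}
\end{corollary}

\subsection{Balanced words}

\begin{lemma}\label{lem balanced}
Let $\xi\in\frb_{-2}(w)$ have Jordan type $\frs$. Then
\[ \inv(w)\geq c(\frs_2(w))\geq c(\frs). \]
If $w$ is balanced, then $\frs_1(Dw)$ is obtained from $\frs_2(w)$ by replacing each $\{b,b+2,\ldots,t\}$ with $\{b,b+1,\ldots,t+1\}$.
\end{lemma}

\begin{proof}
Consider the alternating form $(u,u')\mapsto\mathrm{tr}(\xi[u,u'])$ on the space $\mathrm{End}_1(M)$ of all endomorphisms of degree $1$. This space is an orthogonal sum over the pairs of strings $\Delta,\Delta'\in\frs$ of opposite parity. Say that $\Delta'$ has the larger bottom. The corresponding summand has a basis of elementary maps $M_i\to M_{i+1}$, with $i$ running over an interval, and the form pairs exactly the consecutive ones. Each $j\in\Delta'$ with $j<\mathrm{top}(\Delta)$ accounts for two basis vectors, and there is at most one further basis vector. So the form has rank $2c(\frs)$. Semicontinuity of the rank gives the second inequality.

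The subspace $\frb_1$ is isotropic, since a product of strictly triangular matrices has trace zero. Its annihilator under the trace pairing is $\frb_{-1}$, which has dimension $\inv(w)$. Taking $\xi$ generic gives the first inequality. Equality means that $\frb_1$ is its own orthogonal, or equivalently that
\begin{equation}\label{eq onto}
[\frb_1,\xi]=\frb_{-1}.
\end{equation}

Now assume (\ref{eq onto}). The space attached to $Dw$ is a sum of two copies of $M$, the first with degrees raised by one. In block form,
\[
\frb_{-1}(Dw)=\begin{pmatrix}\frb_{-1}&\frb_{-2}\\ \frb_0&\frb_{-1}\end{pmatrix},\qquad
\frb_{0}(Dw)=\begin{pmatrix}\frb_{0}&\frb_{-1}\\ \frb_1&\frb_{0}\end{pmatrix}.
\]
Put $y_\xi=\left(\begin{smallmatrix}0&\xi\\1&0\end{smallmatrix}\right)$. For $\alpha\in\frb_0$, $z\in\frb_{-1}$ and $u\in\frb_1$, we have
\[
\left[\begin{pmatrix}\alpha&z\\u&0\end{pmatrix},y_\xi\right]=\begin{pmatrix}z-\xi u&\alpha\xi\\-\alpha&u\xi-z\end{pmatrix}.
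\]
By (\ref{eq onto}), these commutators and the variations of $\xi$ span $\frb_{-1}(Dw)$. Hence a generic element of $\frb_{-1}(Dw)$ is conjugate to $y_\xi$ for a generic $\xi$, and has the stated Jordan type.
\end{proof}

\subsection{Raising dominoes}

We refer to the two letters of $Dw$ coming from a letter $j$ of $w$ as a \emph{$j$-domino}. For the brackets which define $\te_a$ and $\tf_a$ on $Dw$,
\begin{equation}\label{eq brackets}
\text{an $(a+1)$-domino gives ``(\,'',\quad an $a$-domino gives ``(\,)'',\quad an $(a-1)$-domino gives ``\,)''.}
\end{equation}

\begin{lemma}\label{lem raise}
Let $w$ be balanced, with no $2$-string of bottom $a+1$ or $a+2$. Suppose that $w$ has at least $k\geq1$ $2$-strings with top $a$, and that each of the $k$ shortest of them has a larger bottom than every $2$-string with top $a-1$. Then
\[ \tf_a^k\tf_{a+1}^k\,Dw=Dw', \]
where $w'$ is balanced and is obtained from $w$ by changing $k$ letters $a$ to $a+1$. Moreover, $\varepsilon_a(Dw')=k$ and $\varepsilon_{a+1}(Dw')=0$.
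\end{lemma}

\begin{proof}
Let $n_j$ be the number of letters $j$ in $w$. By Lemma \ref{lem delete}(1), every $a+2$ in $w$ is matched with a later $a$, and every $a+1$ is matched with a later $a-1$. Let $p_1<\cdots<p_k$ be the positions of the $k$ rightmost unmatched letters $a$. Let $w'$ be obtained by raising these letters to $a+1$.

To the right of $p_i$, the word $w'$ has equally many letters $a+2$ and $a$. So position $p_i$ contributes exactly $n_{a+2}$ to $\inv(w')$. To the right of $p_i$, the word $w$ has at least as many letters $a-1$ as letters $a+1$. So position $p_i$ contributes at least $n_{a+1}$ to $\inv(w)$. Hence
\begin{equation}\label{eq inv}
\inv(w')\leq\inv(w)+k(n_{a+2}-n_{a+1}).
\end{equation}
Equality holds only if $w$ has equally many letters $a+1$ and $a-1$ to the right of every $p_i$.

Let $\frs$ be obtained from $\frs_2(w)$ by removing the tops of the $k$ shortest strings with top $a$, and adding $k$ strings $\{a+1\}$. By Lemma \ref{lem delete}(2), $\frs$ is the Jordan type of an element of $\frb_{-2}(w')$: take a generic element for the word without the positions $p_i$, and extend it by zero.

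We compute $c(\frs)$. Removing the top $a$ from a string with bottom $b$ destroys
\begin{itemize}
\item one triple for each string which contains $a+1$ and has bottom less than $b$;
\item one triple for each string which contains $a-1$ and has bottom greater than $b$.
\end{itemize}
By our hypotheses, a string with bottom greater than $b$ contains $a-1$ if and only if it contains $a+1$. So exactly $n_{a+1}$ triples are destroyed. Adding $\{a+1\}$ creates one triple for each string containing both $a$ and $a+2$, and there are $n_{a+2}$ such strings. Since $w$ is balanced, $c(\frs)$ equals the right side of (\ref{eq inv}). Lemma \ref{lem balanced} now shows that $w'$ is balanced and that (\ref{eq inv}) is an equality.

By (\ref{eq brackets}), $\tf_{a+1}^k$ changes the dominoes at the $p_i$ from $a+1,a$ to $a+2,a$. Each of these now gives a single closing bracket for $\tf_a$. By the equality in (\ref{eq inv}), they are the $k$ rightmost unmatched closing brackets, and there is no unmatched opening bracket. So $\tf_a^k$ produces $Dw'$, and $\varepsilon_a(Dw')=k$. Finally, every $a+2$ in $w'$ is still matched, so $\varepsilon_{a+1}(Dw')=0$.
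\end{proof}

\section{Periods under translation functors}

\subsection{The basic identity}

We identify $V$ with $V^*$ by $\omega$. This identifies $\cP(X\otimes V)$ with $\cP(X\otimes V^*)$.

\begin{lemma}\label{lem basic}
For every module $X$, this identification takes $\cP(f_aX)$ onto $\cP(e_{a+1}X)$. Moreover, $\cP(f_a^kX)\cong\cP(e_{a+1}^kX)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\frg=\frh\oplus\mathfrak q$ be the orthogonal decomposition for the trace form. On $X\otimes V$, write accordingly $\Omega=\Omega_\frh+\Omega_{\mathfrak q}$. The operator $\Omega$ of $X\otimes V^*$ is identified with $\Omega_\frh-\Omega_{\mathfrak q}$. Hence $x-x'=-2\Omega_\frh-N$.

The Casimir element of $\frh$ acts on $V$ by $\dim\frh/N=(N+1)/2$. So $\phi\circ\Omega_\frh=-\frac{N+1}2\phi$ for every $\phi\in\cP(X\otimes V)$, and $x=x'+1$ on this space. This proves the first statement. The second follows by induction, using (F1):
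\[ \cP(f_a^kX)\cong\cP(e_{a+1}f_a^{k-1}X)\cong\cP(f_a^{k-1}e_{a+1}X). \qedhere\]
\end{proof}

\subsection{Moves}

Suppose that $\varepsilon_a(A)=k>0$ and $\varepsilon_{a+1}(A)=0$. By Corollary \ref{cor crystal}, we have $\varepsilon_{a+1}(\te_a^kA)\leq k$, with equality if and only if $\{a+1\}$ is not a $1$-string. In the case of equality, we say that \emph{the move at $a$ is defined}, and that it takes $A$ to
\[ A''=\te_{a+1}^k\te_a^kA. \]

\begin{lemma}\label{lem move}
Suppose that $\varepsilon_a(A)=k>0$ and $\varepsilon_{a+1}(A)=0$.
\begin{enumerate}
\item If $J(A)$ is distinguished, then the move at $a$ is defined and $J(A'')$ is distinguished.
\item If the move is defined and $J(A'')$ is distinguished, then $f_a^kJ(\te_a^kA)$ is distinguished. If in addition $\varphi_a(A)=0$, then $J(A)$ is distinguished.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X'=J(\te_a^kA)$. By (F2) and adjunction, $J(A)$ is a quotient of $f_a^kX'$. If $\varphi_a(A)=0$, then $f_a^kX'\cong J(A)^{\oplus k!}$. Also by (F2), $e_{a+1}^kX'$ is $J(A'')^{\oplus k!}$ if the move is defined, and is zero otherwise. Now apply Lemma \ref{lem basic} to $X'$.
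\end{proof}

For the rest of this section and in Section \ref{s derivative}, we fix a coset $\kappa$. By the \emph{strings of $J(A)$} we mean the $1$-strings of the column word of $T_L(A_\kappa)$.

\begin{lemma}\label{lem alt}
If $J(A)$ is distinguished, then $\sum_{j\in\kappa}(-1)^jl_j=0$.
\end{lemma}

\begin{proof}
Moves preserve this sum. Say that the least letter is $0$. As long as the largest bottom $a+1$ of a string is positive, we can apply the move at $a$. So we may assume that all strings have bottom $0$.

Now apply the moves at $-1,1,3,\ldots$ in turn. By Corollary \ref{cor crystal}, just before the move at $2i-1$, the strings with bottom at least $2i$ are the non-empty intersections of the original strings with $[2i,\infty)$. Since each move is defined, none of these has length one. So all the original strings have even length.
\end{proof}

\section{Bernstein-Zelevinsky derivatives and necessity}\label{s derivative}

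\subsection{The highest truncated derivative}

\begin{theorem}\label{thm derivative}
Let $X$ be irreducible and distinguished, let $I=s+\Z_{\geq0}$, and let $k$ be maximal with $\Lambda_I^kX\neq0$. Then $k$ is even and $\Lambda_I^kX$ is distinguished.
\end{theorem}

\begin{proof}
Fix a non-zero $\phi\in\cP(X)$. For even $m$, consider the invariant functional $\psi_m=\phi\otimes\omega^{\otimes m/2}$ on $X\otimes(V^*)^{\otimes m}$. A large power of $E_I$ kills $X$. So there is a largest even $m$ such that $\psi=\psi_m$ is non-zero on $M=E_I^mX$.

\medskip
\noindent{\it Claim 1:} $k\leq m$ and $M=\mathbb H_m\ba_kM$.

For $a\in I$, pull $\psi$ back along the evaluation map $f_ae_aM\to M$. Under Lemma \ref{lem basic}, this functional corresponds to the restriction of $\pm\psi_{m+2}$ to $e_{a+1}e_aM$, which is zero. So $F_IE_IM\to M$ is not surjective. Its cokernel is killed by $E_I$. Thus $M$ has an irreducible quotient $X_0$ with $E_IX_0=0$, and $X\subset F_I^mX_0$ by adjunction.

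The commutation relations in the Grothendieck group show that
\begin{equation}\label{eq comm}
E_I^iY=0\quad\text{implies}\quad E_I^{i+j}F_I^jY=0.
\end{equation}
Hence $E_IM=0$, and so $k\leq m$. Since $X$ is a quotient of $F_I^k\Lambda_I^kX$, (\ref{eq comm}) also shows that $\ba_kM=E_I^{m-k}\Lambda_I^kX$ is non-zero. Let $X_1$ be an irreducible submodule of it. The inclusion $X_1\subset M$ is adjoint to a surjection $F_I^mX_1\to X$. Applying $E_I^m$ and using (F3), we get $M=\mathbb H_mX_1$. This proves Claim 1.

\medskip
For a perfect matching $\cD$ of $\{1,\ldots,m\}$, let $\psi_\cD$ be the functional on $M$ given by $\phi$ and by contraction with $\omega$ along the pairs of $\cD$. Up to sign, these are the $S_m$-translates of $\psi$.

\medskip
\noindent{\it Claim 2:} $\psi_\cD\ba_k\neq0$ for some $\cD$.

For $\{p,q\}\in\cD$, we have $\psi_\cD(\Omega_{0p}-\Omega_{0q})=0$. Indeed, the terms from $\frh$ are killed by $\phi$, and the terms from $\mathfrak q$ cancel because $\mathfrak q$ consists of self-adjoint operators for $\omega$. By (\ref{eq xp}),
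\begin{equation}\label{eq pair}
\psi_\cD(x_p-x_q)\in\psi\,\C[S_m].
\end{equation}
Suppose that Claim 2 fails. We show by induction on $\deg P$ that $\psi_\cD P\ba_k=0$ for all $\cD$ and all $P\in\C[x_1,\ldots,x_m]$. This contradicts Claim 1.

By induction, terms of lower degree can be ignored. So by (\ref{eq pair}), only the image of $P$ in
\[ R=\C[x_1,\ldots,x_m]/(x_p-x_q:\{p,q\}\in\cD) \]
matters. Call a pair of $\cD$ \emph{inner} if it lies in $\{1,\ldots,k\}$. Let $\Sigma\subset S_k$ be the group which permutes the inner pairs as ordered pairs. It consists of even permutations and fixes $\psi_\cD$, so we may average $P$ over $\Sigma$. The ring $R^\Sigma$ is generated by the $x_q$ with $q>k$ and the power sums of the variables of the inner pairs. Hence it is also generated by the $x_q$ with $q>k$ and the sums $x_1^d+\cdots+x_k^d$. So we may assume that $P$ is symmetric in $x_1,\ldots,x_k$. Then $\psi_\cD P\ba_k=\psi_\cD\ba_kP=0$. This proves Claim 2.

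\medskip
Call a pair $\{p_0,q\}\in\cD$ a \emph{leg} if $p_0\leq k<q$. Choose $\cD$ as in Claim 2 with the fewest legs, and suppose that it has a leg $\{p_0,q\}$. Since $\Lambda_I^{k+1}X=0$, antisymmetrization in any $k+1$ factors kills $M$. Therefore
\[ \psi_\cD\Big(1-\sum_{p\leq k}(p\ q)\Big)\ba_k=0. \]
There are three kinds of terms in the sum.
\begin{itemize}
\item If $p=p_0$, then $\psi_\cD(p\ q)=-\psi_\cD$.
\item If $p$ lies in an inner pair $\{p,p'\}$, then $\psi_\cD(p\ q)$ differs from $-\psi_\cD$ by a $3$-cycle on $p_0,p,p'$. So $\psi_\cD(p\ q)\ba_k=-\psi_\cD\ba_k$.
\item If $p$ lies in another leg, then $\psi_\cD(p\ q)$ belongs to a matching with fewer legs, and the term is zero.
\end{itemize}
Thus a positive multiple of $\psi_\cD\ba_k$ is zero, which is a contradiction. So $\cD$ has no legs. It follows that $k$ is even and that $\psi_k$ is non-zero on $\Lambda_I^kX$.
\end{proof}

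\subsection{Even strings}

\begin{lemma}\label{lem weight}
Let $X$ be irreducible, let $I=s+\Z_{\geq0}$ with $s\in\kappa$, and let $k$ be maximal with $\Lambda_I^kX\neq0$. The left infinitesimal character of each composition factor of $\Lambda_I^kX$ is obtained by lowering by one all letters of all strings of $X$ with bottom greater than $s$.
\end{lemma}

\begin{proof}
For $j>s$, let $\rho_j$ be the number of strings containing both $s$ and $j$. The summands of the functors $\Lambda_I^i$ are indexed by tuples $(k_j)_{j>s}$. On the class of a Verma module, such a summand lowers $k_j$ of the coordinates equal to $j$, for each $j$ and in all possible ways. Projective functors are determined by their action on these classes \cite{BG80}. So the sum of $\prod_jk_j!$ copies of this summand is isomorphic to
\[ \cdots e_{s+1}^{k_{s+2}}e_s^{k_{s+1}}. \]
By Corollary \ref{cor crystal} and (F2), this functor is non-zero on $X$ when $k_j=l_j-\rho_j$ for all $j$. It remains to show that it can be non-zero on $X$ only if $k_j\leq l_j-\rho_j$ for all $j$.

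Fix $j$. Apply maximal powers of the $\te_a$ with $s\leq a<j$ to $X$, until we reach a module $X_0$ killed by all these $e_a$. By Corollary \ref{cor crystal}, this does not change $\rho_j$. Since $X_0$ has no string with bottom in $(s,j]$, we get $l_j(X_0)=\rho_j$. The class of $X_0$ therefore generates an irreducible $\mathfrak{gl}_{j-s+1}$-module in which every coordinate of every weight is at least $\rho_j$. The module $X$ is a quotient of a product of the $f_a$, $s\leq a<j$, applied to $X_0$. So $e_{j-1}^{k_j}\cdots e_s^{k_{s+1}}X\neq0$ implies $l_j-k_j\geq\rho_j$.
\end{proof}

\begin{corollary}\label{cor even}
All strings of a distinguished irreducible module have even length.
\end{corollary}

\begin{proof}
By Theorem \ref{thm derivative}, Lemma \ref{lem alt} applies both to $X$ and to a composition factor of $\Lambda_I^kX$. By Lemma \ref{lem weight}, the sum of $(-1)^j$ over all letters $j$ of all strings with bottom greater than $s$ is then zero. Subtracting the equations for $s-1$ and $s$ shows that no string of odd length has bottom $s$.
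\end{proof}

\subsection{Necessity}

\begin{theorem}\label{thm nec}
If $J(A)$ is distinguished, then all the tableaux $T_L(A_\kappa)$ and $T_R(A_\kappa)$ are symplectic.
\end{theorem}

\begin{proof}
By symmetry, it suffices to consider $T=T_L(A_\kappa)$. Say that its entries are non-negative. We use induction on their sum.

If all strings have bottom $0$, then $\varepsilon_a(T)=0$ for $a\geq0$. So the $i$-th row of $T$ consists of letters $i-1$, and the strings are the columns. These have even length by Corollary \ref{cor even}. The column word is then $Dw$ with $\inv(w)=0$, and $T$ is symplectic.

Otherwise, let $a+1>0$ be the largest bottom, and put $k=\varepsilon_a(T)$. By Lemma \ref{lem move}(1) and induction, $T''=\te_{a+1}^k\te_a^kT$ is symplectic. Let $Dw$ be its column word. By Corollary \ref{cor crystal}, the only possible string of $T''$ with bottom $a+1$ or $a+2$ is $\{a+1\}$. This is excluded because its length is odd. So by Lemma \ref{lem balanced}, $w$ has no $2$-string with bottom $a+1$ or $a+2$.

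Now follow the strings along $T=\tf_a^k\tf_{a+1}^kT''$. The operator $\tf_{a+1}^k$ turns the $k$ shortest strings with top $a+1$ into strings of odd length with top $a$. Then $\tf_a^k$ shortens the $k$ shortest strings with top $a$. Since $T$ has no string of odd length, these $k$ odd strings must be shorter than all strings of $T''$ with top $a$. By Lemma \ref{lem balanced}, this is the remaining hypothesis of Lemma \ref{lem raise} for $w$. Hence $T$ is symplectic.
\end{proof}

\section{Sufficiency}

\subsection{Products of characters}

The following is the usual open orbit construction, cf.\ \cite{GOSS12}.

\begin{lemma}\label{lem product}
Suppose that $A=C_1\sqcup\cdots\sqcup C_d$, where each $C_i$ has the form $\{(\lambda+j,\mu+j):0\leq j<2c\}$. Suppose also that points of different $C_i$ are never comparable. Then $J(A)$ is distinguished.
\end{lemma}

\begin{proof}
Each $J(C_i)$ is a character. Let $\Pi$ be induced from their product, from the upper triangular parabolic subgroup $P$. Adjacent incomparable characters in a principal series can be exchanged. So $\Pi$ is a quotient of the standard module of $A$, and a submodule of the principal series in the opposite order. Hence $\Pi\cong J(A)$.

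Put $m_i=|C_i|+\cdots+|C_d|$. Let $q_i(g)$ be the Pfaffian of the lower right $m_i\times m_i$ block of $g\omega g^t$. It is right $H$-invariant, and $p\in P$ acts on it from the left by the determinant of the corresponding block of $p$. So for any character $\eta$ of $P$, there are characters $\theta_i$ of $\C^\times$ such that $\prod_i\theta_i(q_i)$ is $(P,\eta)$-equivariant where it is defined. The distributions $\prod_i\theta_i(q_i)|q_i|^z$ on $G$ continue meromorphically in $z$ \cite{At70}. The leading Laurent coefficient at $z=0$ is non-zero, left $(P,\eta)$-equivariant and right $H$-invariant. For the appropriate $\eta$, it is a symplectic period of $\Pi$.
\end{proof}

\subsection{Regular infinitesimal characters}

We call a regular parameter \emph{doubled} if it has the form $A=B\sqcup(B+(1,1))$. In this case $w_L(A_\kappa)=Dw_L(B_\kappa)$.

For such a word, the largest size of a union of $i$ decreasing subsequences is doubled by $D$, and the same holds after restricting to the smallest letters. By Greene's theorem \cite{Gr74}, the tableaux of $A$ are therefore obtained from those of $B$ by replacing each box $j$ with a vertical domino $j,j+1$. Since the tableaux determine the parameter, a regular $A$ is doubled if and only if all its tableaux are symplectic. (Here $\inv=0$, so the words are automatically balanced.)

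\begin{lemma}\label{lem parity}
Let $A$ be regular and doubled, and let a move at $a$ take $A$ to $A''$. If $J(A'')$ is distinguished, then so is $J(A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem move}(2), we may assume that $l_a=l_{a+1}=1$, and some composition factor $J(A')$ of $f_ae_aJ(A)$ is distinguished. By Theorem \ref{thm nec}, $A'$ is doubled. Two doubled parameters with the same infinitesimal character differ by a permutation of pairs of first coordinates, which is even. So $A'=A$ by (F4).
\end{proof}

\begin{proposition}\label{prop regular}
If $A$ is regular and doubled, then $J(A)$ is distinguished.
\end{proposition}

\begin{proof}
Write $A=B\sqcup(B+(1,1))$ and $w=w_L(B_\kappa)$. Suppose that $w$ has a letter $a+1$ and no letter $a-1$. Then the move at $a$ lowers this letter, and $\varphi_a(A)=0$. By Lemma \ref{lem move}, this does not affect whether $J(A)$ is distinguished. So we may assume that the first coordinates of each $B_\kappa$ form a $2$-string, and likewise the second coordinates.

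Take three consecutive letters of $w$, and rename them $0,2,4$. We display only the subword formed by these three positions. By (\ref{eq brackets}), each arrow below is a move:
\begin{gather*}
402\to401\to400\to300\to200\leftarrow201\leftarrow202\leftarrow203\leftarrow204,\\
042\to041\to040\to030\to020\leftarrow120\leftarrow220\leftarrow230\leftarrow240.
\end{gather*}
The other letters of $w$ lie outside $[-1,5]$ and play no role. The four outermost moves start at regular doubled parameters. All the other moves have $\varphi_a=0$ at their source. So by Lemmas \ref{lem move} and \ref{lem parity}, being distinguished is invariant under $402\leftrightarrow204$ and $042\leftrightarrow240$.

These are the elementary dual Knuth relations. They connect all $B_\kappa$ with a given right tableau \cite{Fu97}. By symmetry, whether $J(A)$ is distinguished depends only on the shapes of the tableaux of the $B_\kappa$, the coordinates being fixed.

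Suppose that the shape for $B_\kappa$ has columns $c_1,\ldots,c_d$. Cut the first coordinates into consecutive groups of sizes $c_1,\ldots,c_d$, starting from the smallest. Cut the second coordinates in the same way, starting from the largest. Pair the $i$-th groups with each other in increasing order. This gives a parameter of the required shape. When this is done for every $\kappa$, the doubled parameter satisfies the hypotheses of Lemma \ref{lem product}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm suf}
If all the tableaux $T_L(A_\kappa)$ and $T_R(A_\kappa)$ are symplectic, then $J(A)$ is distinguished.
\end{theorem}

\begin{proof}
We show that every symplectic tableau is obtained by moves from a symplectic tableau with distinct entries. A move on one tableau of $A$ fixes all the others. So $A$ is then obtained by left and right moves from a regular doubled parameter, and the theorem follows from Proposition \ref{prop regular} and Lemma \ref{lem move}(1).

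Let $Dw$ be the column word. Let $m$ be the length of $w$, and let $u$ be its largest letter. Choose a $2$-string of $w$ with the largest bottom, and let $a$ be its top. The hypotheses of Lemma \ref{lem raise} hold with $k=1$; note that a string with top $a-1$ has a bottom of the other parity. We get a symplectic tableau with column word $Dw'$, and the move at $a$ takes it back to the given one.

Since $\varepsilon_a(Dw')=1$, the word $w'$ has a $2$-string with bottom $a+1$. So when we repeat the procedure, $a$ strictly increases. Once a letter exceeds $u$, that letter is the one raised at every later step. We stop when it reaches $u+4m$.

Now repeat all this, choosing only among the $2$-strings formed by the other letters, until a second letter reaches $u+4(m-1)$. The letter set aside is too large to affect the hypotheses of Lemma \ref{lem raise}. Continuing in this way, we arrive at a word with letters $u+4,u+8,\ldots,u+4m$, as required.
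\end{proof}

\section{Examples and remarks}

\begin{corollary}
A representation $J(A)$ with regular infinitesimal character is distinguished if and only if $A=B\sqcup(B+(1,1))$ for some $B$.
\end{corollary}

\begin{example}
Consider the representation of $\GL_6(\C)$ induced from the trivial character of $\GL_4(\C)\times\GL_2(\C)$. Up to a translation, both tableaux have columns $(0,1,2,3)$ and $(1,2)$, so $w=201$. We have $\inv(w)=1$. The $2$-strings are $\{0,2\}$ and $\{1\}$, so $c(\frs_2(w))=1$. The representation is distinguished, in agreement with \cite{GOSS12}.
\end{example}

\begin{example}\label{ex bad}
Let $B=\{(0,0),(2,0),(3,2)\}$ and $A=B\sqcup(B+(1,1))$. Then $T_L$ has columns $(0,1,3,4)$ and $(2,3)$. This is the same shape as in the previous example, so the two representations have the same annihilator variety. Here $w=302$ and $\inv(w)=1$. The $2$-strings are $\{0\}$, $\{2\}$ and $\{3\}$, so $c(\frs_2(w))=0$. Thus $J(A)$ is not distinguished.
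\end{example}

\begin{remark}
Lemma \ref{lem basic} is an identity for $\mathfrak{gl}_N$-modules, and does not depend on a real form. The complex group enters through the two independent tableaux and through the parity argument of Lemma \ref{lem parity}. A classification for $\GL_{2n}(\mathbb R)$ along these lines would need a replacement for both.
\end{remark}

\end{document}
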